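\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jxi}{\langle\xi\rangle}

\title[Blow-up below the Half-Wave Exponent]{Finite-Time Blow-up for the Radial Mass-Critical Fractional Nonlinear Schr\"odinger Equation below the Half-Wave Exponent}
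\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that negative energy forces finite-time blow-up of radial solutions to
\[
i\partial_tu=(-\Delta)^su-|u|^{4s/N}u,\quad N\ge2,\quad \frac12-\frac1{8(N+2)}\le s<\frac12 .
\]
To our knowledge, this is the first finite-time blow-up result for this equation with $s<1/2$, where the localized virial is unbounded on the energy space. The result holds for weak solutions in $H^s$ of arbitrary mass $M$, and their lifespan is at most $C(M)/|E|$. The proof localizes the virial in phase space, along a cone determined by the group velocity. The nonlinear flux of momentum across this cone is controlled by dispersion at a suitably selected scale. Strong instability of the ground states by finite-time blow-up follows.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:fnls}
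i\partial_tu=(-\Delta)^su-|u|^{\frac{4s}N}u,\qquad u(0)=u_0\in H^s(\R^N),
\end{equation}
with dispersion of order $2s$ less than one. More precisely, we assume
\begin{equation}\label{eq:range}
N\ge2,\qquad \frac12-\frac1{8(N+2)}\le s<\frac12 ,
\end{equation}
and we write
\[
\alpha:=2s,\qquad \delta:=1-\alpha,\qquad p:=\frac{4s}N,\qquad q:=p+2,\qquad \theta:=\frac p2 .
\]
The mass and the energy are
\[
M(u):=\|u\|_{L^2}^2,\qquad E(u):=\frac12\|(-\Delta)^{s/2}u\|_{L^2}^2-\frac1q\|u\|_{L^q}^q .
\]
The scaling symmetry of \eqref{eq:fnls} leaves the mass unchanged.

For $s=1$, negative energy implies finite-time blow-up. This is due to Glassey \cite{Glassey} for data of finite variance, to Ogawa and Tsutsumi \cite{OT} for radial data, and to X.~Liu \cite{Liu} for general $H^1$ data. For $1/2<s<1$ and $N\ge2$, Boulenger, Himmelsbach and Lenzmann \cite{BHL} showed that radial solutions of negative energy blow up in finite or infinite time. Nguyen and Dinh \cite{ND} recently excluded the second possibility. They chose a virial weight whose kinetic defect controls the virial itself, and obtained $y'\gtrsim y^{2s}$ for the negative $y$ of the localized virial.

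In dimension one, blow-up has been studied near the ground state. Lan \cite{Lan} treated $s$ close to $1$. For the half-wave equation $s=1/2$, Krieger, Lenzmann and Rapha\"el \cite{KLR} constructed minimal-mass blow-up solutions, and Park \cite{Park} and Kim, Kwon and Park \cite{KKP} treated even data with negative energy and slightly supercritical mass. For Hartree nonlinearities with dispersion of order at least one, see \cite{FL,CHKL}.

All these works require $s\ge1/2$, and there is a structural reason. The virial $\im\int\overline u\,x\cdot\nabla u$ costs half a derivative. If $s<1/2$, it is unbounded on the energy space however it is localized in $x$. Waves of very high frequency carry much momentum and little energy, and their group velocity tends to zero. A global solution could therefore conceivably account for the linear decrease of its virial by sending momentum to ever higher frequencies. In addition, the inequality $y'\gtrsim y^{2s}$ no longer forces blow-up, and radial $H^s$ functions need not be bounded away from the origin. Nor do we know of a well-posedness theory in $H^s$.

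We show that the negative-energy criterion nevertheless persists below $s=1/2$. By a \emph{weak solution} on an open interval $I$ we mean a distributional solution $u\in L^\infty_{\rm loc}(I;H^s_{\rm rad}(\R^N))$ of the equation in \eqref{eq:fnls}. Weak solutions conserve mass.

\begin{theorem}[Lifespan of negative-energy solutions]\label{thm:main}
Assume \eqref{eq:range} and let $m>0$. There exists $C=C(N,s,m)$ with the following property. If $u$ is a weak solution on $I$ with $M(u)\le m$ and $E(u(t))\le-E_*<0$ for almost every $t\in I$, then
\[
|I|\le \frac C{E_*}.
\]
\end{theorem}

The theorem applies in particular to every radial strong solution that conserves a negative energy. We call a weak solution \emph{admissible} if $u(0)=u_0$ and $E(u(t))\le E(u_0)$ for all $t$. Every $u_0\in H^s_{\rm rad}$ has a maximal admissible solution; see Proposition~\ref{prop:local}. Uniqueness is neither claimed nor needed.

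\begin{corollary}[Blow-up in the energy space]\label{cor:blowup}
Assume \eqref{eq:range}, and let $u_0\in H^s_{\rm rad}(\R^N)$ satisfy $E(u_0)<0$. Every maximal admissible solution has a lifespan $(-T_-,T_+)$ with
\[
T_++T_-\le \frac{C(N,s,M(u_0))}{|E(u_0)|},
\]
and $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T_+$ and as $t\downarrow-T_-$.
\end{corollary}

\begin{corollary}[Strong instability by finite-time blow-up]\label{cor:instability}
Assume \eqref{eq:range}, and let $Q$ be the positive radial ground state of $(-\Delta)^sQ+Q=Q^{1+p}$. Every $H^s$ neighborhood of $Q$ contains a radial datum all of whose maximal admissible solutions blow up in finite time.
\end{corollary}

The proof of Theorem~\ref{thm:main} has three steps. We work in the variable $z=\log|x|$, in which the virial operator has symbol $\xi$.

First, we replace $\xi$ by
\[
a(z,\xi)=\frac{\xi}{1+e^{\alpha z}(1+\xi^2/\Xi^2)^{\delta/2}},
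\]
where $\Xi$ is large, and we put $\tau=\Xi^\delta$. A wave at radius $r$ with radial frequency $k$ has $\xi=rk$. For $\xi\ge\Xi$, the second term of the denominator is comparable to $rk^{1-\alpha}/\tau$. Thus $a$ retains the waves whose travel time to the origin is at most of order $\tau$. The corresponding observable $\cM$ is bounded on the energy space. It has a nonnegative defect $\cD$ such that
\begin{equation}\label{eq:intro}
\frac{d}{dt}\cM\le cE-\frac\alpha2\cD+C+C\cF,\qquad |\cM|\le\tau\cD .
\end{equation}
The term $\cF$ bounds the momentum that the nonlinearity moves across the frequency cutoff.

Second, we estimate $\cF$. It is a weighted integral of $|h|^{-1}|w(z+h)-w(z)|^q$, where $w=|x|^{N/2}u$, and the energy does not control it at a fixed time. Since $\alpha\ne1$, however, radial waves disperse in the radial variable. After integration in time this gives a negative power of $\Xi$, provided that the defect is bounded at all smaller scales.

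Third, we select a time and an essentially smallest scale at which the integrated defect exceeds a large constant. This supplies the required bound at smaller scales, and \eqref{eq:intro} then gives a contradiction. The selection replaces the superlinear differential inequality of \cite{ND}.

Several ideas are borrowed. The use of a defect that behaves like $|x|^{2s}$ at the origin and controls the virial comes from \cite{ND}. Functions of the dilation generator serve as propagation observables in the work of B.~Liu and Soffer \cite{LS}. The expression of a flux through increments is familiar from Onsager's problem \cite{CET,DR}. Strichartz estimates are used to bound a virial error in \cite{Liu}, and on frequency-dependent time intervals in \cite{BGT,KT}. The selection is a doubling argument in the spirit of \cite{PQS}.

\begin{remark}[The range of $s$]
We do not reach the whole interval $0<s<1/2$, and the lower bound in \eqref{eq:range} is not expected to be sharp. Heuristically, the flux through frequency $k$ has size $k\|P_kw\|_{L^q}^q$. At bounded energy this can be as large as $k^{1-sq}$, even without spatial concentration. An argument that bounds the flux by the energy should therefore need $sq>1$, that is, $\frac12-s<2s^2/N$. The width of \eqref{eq:range} has the same order in $N$. We do not discuss $s\ge1/2$, where the localized virial is bounded on the energy space.
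\end{remark}

Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:symbol} introduces the phase-space localization, and Section~\ref{sec:defect} its defect. The virial inequality is proved in Section~\ref{sec:virial} and the flux estimate in Section~\ref{sec:flux}. Sections~\ref{sec:blowup} and~\ref{sec:instability} contain the proofs of the main results. Weak solutions are constructed in the appendix.

\section{Preliminaries}\label{sec:prelim}

Unless otherwise indicated, constants depend only on $N$, $s$ and the bound for the mass. In particular, they do not depend on $\Xi$.

\subsection{Local theory}

Since $2<q<2N/(N-2s)$, a weak solution satisfies $\partial_tu\in L^\infty_{\rm loc}(I;H^{-s})$. It therefore conserves mass, is continuous in $L^2\cap L^q$, and is weakly continuous in $H^s$.

\begin{proposition}\label{prop:local}
Every $u_0\in H^s_{\rm rad}(\R^N)$ has an admissible solution which is maximal, in the sense that it has no admissible extension. For any such solution, $\|u(t)\|_{H^s}\to\infty$ at each finite endpoint of the lifespan.
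\end{proposition}

The standard proof is recalled in Appendix~\ref{app:local}.

\subsection{Logarithmic variables}

To a radial function $u$ we associate
\[
w(z):=e^{Nz/2}u(e^z),\qquad z\in\R .
\]
We write $D=-i\partial_z$, $\langle f,g\rangle=\int_\R f\overline g$ and $\jxi=(1+\xi^2)^{1/2}$. Translates are denoted by $w_x(z):=w(z+x)$; from now on $x$ is a real number.

On smooth radial functions compactly supported in $\R^N\setminus\{0\}$, the operator $(-\Delta)^s$ becomes
\[
H:=e^{-sz}\omega(D)e^{-sz},\qquad
\omega(\xi):=2^{2s}\prod_\pm\frac{\Gamma\big(\frac{N+2s}4\pm\frac{i\xi}2\big)}{\Gamma\big(\frac{N-2s}4\pm\frac{i\xi}2\big)};
\]
see \cite{DG} or \cite[Section~5]{Gonzalez}. The function $\omega$ is positive on $\R$ and holomorphic for $|\im\xi|<N/2+s$. Let $S^\ell$ denote the class of symbols with $|\partial_z^j\partial_\xi^kb|\le C_{jk}\jxi^{\ell-k}$ on $\R^2$. Stirling's formula and Cauchy's estimates give
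\begin{equation}\label{eq:stirling}
\omega(\xi+i\eta)-\jxi^\alpha\in S^{\alpha-1},\quad\text{uniformly for }|\eta|\le1 .
\end{equation}
Since $e^{\eta z}De^{-\eta z}=D+i\eta$, we also have
\begin{equation}\label{eq:H}
H=e^{-\alpha z}\omega(D+is)=\omega(D-is)e^{-\alpha z}.
\end{equation}

By density, $H^s_{\rm rad}(\R^N)$ corresponds to
\[
X:=\{w\in L^2(\R):e^{-sz}w\in H^s(\R)\},
\]
in which $C_c^\infty(\R)$ is dense. Up to the factor $|\mathbb S^{N-1}|$, the mass is $\|w\|_{L^2}^2$ and the energy is
\[
\cE(w):=\frac12K(w)-\frac1q\int e^{-\alpha z}|w|^q\,dz,\qquad K(w):=\langle Hw,w\rangle\simeq\|e^{-sz}w\|_{H^s}^2 .
\]
We absorb this factor into $m$ and $E_*$. In what follows, a \emph{solution} is a function $w\in L^\infty_{\rm loc}(I;X)$ with $\|w\|_{L^2}^2\le m$ that satisfies
\begin{equation}\label{eq:w}
i\partial_tw=Hw-e^{-\alpha z}|w|^pw\quad\text{in }X^* .
\end{equation}
If $w$ is a solution, then so is
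\begin{equation}\label{eq:scaling}
t\longmapsto w_x(t_0+e^{\alpha x}t).
\end{equation}
Moreover, $K(w_x)=e^{\alpha x}K(w)$ and $\cE(w_x)=e^{\alpha x}\cE(w)$.

\subsection{Symbol calculus and Strichartz estimates}

We write $\Op(b)=b(z,D)$ and use the following facts from \cite[Section~18.1]{Hormander}. In each of them, the bounds depend on finitely many seminorms of the symbols.
\begin{itemize}
\item If $b\in S^\ell$, then $\Op(b)$ maps $H^{r+\ell}$ to $H^r$ for every $r\in\R$.
\item If $b_j\in S^{\ell_j}$, then $\Op(b_1)\Op(b_2)$ has symbol $b_1b_2-i\partial_\xi b_1\partial_zb_2$ modulo $S^{\ell_1+\ell_2-2}$.
\item (Sharp G\aa rding inequality.) If $0\le b\in S^1$, then $\re\langle\Op(b)w,w\rangle\ge-C\|w\|_{L^2}^2$.
\end{itemize}
We also use the invariance of the principal symbol under changes of variable.

Let $P_k$, $k=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections on $\R$. Since $\alpha\ne1$, van der Corput's lemma bounds the kernel of $e^{-it|D|^\alpha}$, localized to frequencies comparable to $k\ge2$, by $Ck^{1-\alpha/2}|t|^{-1/2}$. The $TT^*$ argument gives
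\begin{equation}\label{eq:strichartz}
\|e^{-it|D|^\alpha}P_kf\|_{L^4([-1,1];L^\infty(\R))}\lesssim k^{\frac{2-\alpha}4}\|P_kf\|_{L^2}.
\end{equation}
For $k=1$ this follows from Bernstein's inequality.

\section{The phase-space localization and its geometry}\label{sec:symbol}

Fix $\Xi\ge8$ and set
\[
\tau:=\Xi^\delta,\qquad \nu(\xi):=\Big(1+\frac{\xi^2}{\Xi^2}\Big)^{\delta/2},\qquad
g(z,\xi):=\frac1{1+e^{\alpha z}\nu(\xi)},\qquad \gamma(z):=\frac1{1+e^{\alpha z}} .
\]
We use the three symbols
\[
a:=\xi g,\qquad c:=e^{-\alpha z}(\xi-a)=\xi\nu g,\qquad \sigma:=\jxi^\alpha\nu g .
\]
Let $x_0<0$ be defined by $e^{\alpha x_0}=1/2$.

\subsection{Geometry of the symbol}

\begin{lemma}\label{lem:geometry}
The symbols $a$ and $c$ are holomorphic in $\xi$ near the strip $|\im\xi|\le1$. Uniformly for $\Xi\ge8$ and $|\eta|\le1$,
\[
a(z,\xi+i\eta)\in S^1,\qquad c(z,\xi+i\eta)\in S^{1+\delta},\qquad \sigma\in S^1 .
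\]
For real $\xi$,
\begin{equation}\label{eq:compare}
\gamma\jxi^\alpha\le\sigma,\qquad |a|\le\tau\sigma,\qquad \sigma(z,\xi)\le2\sigma(z-x_0,\xi),
\end{equation}
and
\begin{equation}\label{eq:d}
d:=(\partial_\xi\jxi^\alpha)(\alpha c+\partial_zc)+\alpha\jxi^\alpha\partial_\xi c\ge\alpha\sigma .
\end{equation}
The symbol $d$ is bounded in $S^1$.
\end{lemma}

\begin{proof}
In the strip, $\re\nu>0$. Hence $|g|\le1$ and $|e^{\alpha z}\nu g|\le1$. Also $|\nu|\lesssim\langle\re\xi\rangle^\delta$ and $|\nu^{(k)}|\lesssim_k|\nu|\langle\re\xi\rangle^{-k}$. The symbol bounds follow by differentiation, since $\alpha+\delta=1$.

The first inequality in \eqref{eq:compare} holds because $\nu\ge1$, and the second because $\tau\nu\ge\jxi^\delta$. The third follows from $e^{\alpha(z-x_0)}=2e^{\alpha z}$. Finally,
\[
\alpha c+\partial_zc=\alpha\xi\nu g^2,\qquad \partial_\xi c=\nu g+\xi\nu'g^2,
\]
and $\xi\nu'\ge0$. This gives \eqref{eq:d}.
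\end{proof}

\subsection{Regularization of the observable}

Kato's formula for the resolvent of a fractional power \cite{Kato} states that, for $0<\epsilon<1$ and $y,Z>0$,
\[
\frac1{1+yZ^\epsilon}=\frac{\sin\pi\epsilon}\pi\int_0^\infty\frac{y\mu^\epsilon}{1+2y\mu^\epsilon\cos\pi\epsilon+y^2\mu^{2\epsilon}}\,\frac{d\mu}{\mu+Z}.
\]
With $\epsilon=\delta/2$, $y=e^{\alpha z}$ and $Z=1+\xi^2/\Xi^2$, it becomes
\begin{equation}\label{eq:kato}
g(z,\xi)=\int_0^\infty\frac{\beta_\mu(z)}{1+\ell_\mu^2\xi^2}\,\frac{d\mu}{1+\mu},
\end{equation}
where
\[
\ell_\mu:=\frac1{\Xi\sqrt{1+\mu}}\le\frac18,\qquad
\beta_\mu(z):=\frac{\sin(\pi\delta/2)}\pi\,\frac{Y}{1+2Y\cos(\pi\delta/2)+Y^2},\qquad Y:=e^{\alpha z}\mu^{\delta/2}.
\]
Put $B_\mu:=e^{-\alpha z}\beta_\mu$. We have $\beta_\mu\simeq Y/(1+Y)^2$ and $|\partial_z\log\beta_\mu|\le\alpha$, and
\begin{equation}\label{eq:B}
|\partial_z^jB_\mu|\lesssim_jB_\mu,\qquad B_\mu(z+h)\le e^{2|h|}B_\mu(z),\qquad B_\mu\lesssim(\mu^{\delta/2}+\mu^{-\delta/2})\gamma^2 .
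\end{equation}
Taking $\xi=0$ in \eqref{eq:kato} gives
\begin{equation}\label{eq:Bint}
\int_0^\infty B_\mu\frac{d\mu}{1+\mu}=e^{-\alpha z}\gamma=e^{-\alpha z}-\gamma .
\end{equation}

Let $a_n$ be obtained from $a=\xi g$ by restricting the integral in \eqref{eq:kato} to $0<\mu<n$. Put $A_n=\Op(a_n)$ and $A=\Op(a)$. For $w\in C_c^\infty(\R)$ define
\[
\cM(w):=\re\langle Aw,w\rangle,\qquad \cL(w):=\re\langle i[H,A]w,w\rangle,
\]
and define $\cM_n$, $\cL_n$ in the same way with $A_n$.

\begin{lemma}\label{lem:regularization}
The operators $A_n$ and $A_n^*$ are bounded on $X$. The four quadratic forms above extend continuously to $X$, with
\[
|\cM_n(w)|\le C_\Xi K(w),\qquad |\cL_n(w)|\le CK(w)
\]
uniformly in $n$. For every $w\in X$, $\cM_n(w)\to\cM(w)$ and $\cL_n(w)\to\cL(w)$.
\end{lemma}

\begin{proof}
Differentiation under the integral sign and \eqref{eq:kato} give
\[
|\partial_z^j\partial_\xi^ka_n(z,\xi+i\eta)|\lesssim_{j,k}\jxi^{1-k}g(z,\xi),\qquad|\eta|\le1 .
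\]
Thus $a_n(z,\xi+i\eta)$ is bounded in $S^1$. Since $e^{\alpha z}g\le\tau\jxi^{-\delta}$, the symbol $e^{\alpha z}a_n(z,\xi+i\eta)$ is bounded in $S^\alpha$ for fixed $\Xi$. A shift of contour shows that
\[
A_{n,\eta}:=e^{\eta z}A_ne^{-\eta z}=\Op(a_n(z,\xi+i\eta)).
\]
For fixed $n$ and $\Xi$ this operator has order $-1$, which proves the first assertion. With $f=e^{-sz}w$,
\[
\cM_n(w)=\re\langle e^{\alpha z}A_{n,-s}f,f\rangle,\qquad
\cL_n(w)=\re\big\langle i\big(\omega(D)A_{n,-s}-A_{n,s}\omega(D)\big)f,f\big\rangle .
\]
Both operators have order $\alpha$ uniformly in $n$; in the second one the leading symbols cancel. This proves the bounds. Convergence holds on $C_c^\infty$ by dominated convergence, and on $X$ by density.
\end{proof}

\section{The defect and the virial--defect estimate}\label{sec:defect}

For a constant $C_0$ to be chosen, define
\[
\cD(w):=\re\langle\Op(\sigma)w,w\rangle+C_0\|w\|_{L^2}^2 .
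\]

\begin{proposition}\label{prop:defect}
There are $C_0,C_1$, independent of $\Xi$, such that $\cD$ extends continuously to $X$ and, for all $w\in X$,
\begin{gather}
\|\gamma^{1/2}w\|_{H^s}^2\le\cD(w),\qquad |\cM(w)|\le\tau\cD(w),\qquad \cD(w)\le2\cD(w_{x_0}),\label{eq:D1}\\
\cL(w)\le\alpha K(w)-\alpha\cD(w)+C_1\|w\|_{L^2}^2,\label{eq:D2}\\
\cD(w)\le C_1\big(K(w)+\|w\|_{L^2}^2\big).\label{eq:D3}
\end{gather}
\end{proposition}

\begin{proof}
Let $w\in C_c^\infty$. By \eqref{eq:compare}, the symbols
\[
\sigma-\gamma\jxi^\alpha,\qquad \sigma\pm\tau^{-1}a,\qquad 2\sigma(z-x_0,\xi)-\sigma(z,\xi)
\]
are nonnegative, and they are bounded in $S^1$. The operator $\gamma^{1/2}\langle D\rangle^\alpha\gamma^{1/2}-\Op(\gamma\jxi^\alpha)$ is bounded on $L^2$. The sharp G\aa rding inequality therefore gives \eqref{eq:D1} when $C_0$ is large.

Next, write $A=D-e^{\alpha z}\Op(c)$. We have the exact identity $i[H,D]=\alpha H$. By \eqref{eq:H} and a shift of contour,
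\[
[H,e^{\alpha z}\Op(c)]=\omega(D-is)\Op(c)-\Op(c(z,\xi+i\alpha))\,\omega(D+is).
\]
No exponential weight remains. Each product has order $\alpha+1+\delta=2$. Modulo a bounded subset of $S^0$, their symbols are
\[
\omega c-is\omega'c-i\omega'\partial_zc
\qquad\text{and}\qquad
\omega c+i\alpha\omega\partial_\xi c+is\omega'c .
\]
Hence $i[H,e^{\alpha z}\Op(c)]$ has symbol $\omega'(\alpha c+\partial_zc)+\alpha\omega\partial_\xi c$ modulo $S^0$. By \eqref{eq:stirling}, this equals $d$ modulo $S^0$, again with uniform bounds. Consequently,
\[
\cL(w)=\alpha K(w)-\re\langle\Op(d)w,w\rangle+O(\|w\|_{L^2}^2).
\]
The sharp G\aa rding inequality for $d-\alpha\sigma$ gives \eqref{eq:D2}. Since $|\cL|\lesssim K$ by Lemma~\ref{lem:regularization}, \eqref{eq:D3} follows after enlarging $C_1$. Thus $\cD$ is a bounded nonnegative form on a dense subspace of $X$, and all the inequalities extend to $X$.
\end{proof}

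To localize the defect, put
\[
\chi(z):=\frac1{\cosh(z/2)},\qquad b_x(w):=\|\chi w_x\|_{H^s}^2 .
\]

\begin{lemma}[Localization and weighted interpolation]\label{lem:localization}
For $w\in X$ with $\|w\|_{L^2}^2\le m$,
\begin{gather}
\sup_x\gamma(x)b_x(w)+\int_\R\gamma(x)b_x(w)\,dx\lesssim\cD(w),\label{eq:loc}\\
\int\gamma|w|^q\,dz\lesssim\cD(w)^{1/N}.\label{eq:interp}
\end{gather}
\end{lemma}

\begin{proof}
Let $f=\gamma^{1/2}w$. The function $z\mapsto\chi(z-x)(\gamma(x)/\gamma(z))^{1/2}$ and its derivative are $O(e^{-\delta|z-x|/2})$. The difference characterization of $H^s$ gives
\[
\gamma(x)b_x(w)\lesssim\int e^{-\delta|z-x|}\Big(|f(z)|^2+\int_{|h|\le1}\frac{|f(z+h)-f(z)|^2}{|h|^{1+\alpha}}\,dh\Big)dz .
\]
Together with \eqref{eq:D1}, this proves \eqref{eq:loc}. By H\"older's inequality and the embedding $H^{s/N}(\R)\subset L^{2/(1-\theta)}(\R)$,
\[
\int\gamma|w|^q\le\|w\|_{L^2}^p\|f\|_{L^{2/(1-\theta)}}^2\lesssim\|w\|_{L^2}^{q-2/N}\|f\|_{H^s}^{2/N},
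\]
which proves \eqref{eq:interp}.
\end{proof}

\section{Localized virial inequality}\label{sec:virial}

Define
\[
\varphi_\mu(h):=\frac{\operatorname{sgn}h}{2\ell_\mu^2}e^{-|h|/\ell_\mu},\qquad
\mathcal K(h):=\int_0^\infty(\mu^{\delta/2}+\mu^{-\delta/2})|\varphi_\mu(h)|\frac{d\mu}{1+\mu}.
\]
Then $\int h\varphi_\mu\,dh=1$, and
\begin{equation}\label{eq:kernel}
D(1+\ell_\mu^2D^2)^{-1}w=-i\int\varphi_\mu(h)\,w_h\,dh .
\end{equation}
Since $\int|\varphi_\mu||h|^{1+\kappa}dh=C_\kappa\ell_\mu^\kappa$,
\begin{equation}\label{eq:moment}
\int\mathcal K(h)|h|^{1+\kappa}\,dh\lesssim_\kappa\Xi^{-\kappa}\qquad\text{whenever }\kappa>\delta .
\end{equation}
The flux is
\[
\cF(w):=\int_{|h|\le1}\mathcal K(h)\int_\R\gamma^2|w_h-w|^q\,dz\,dh\in[0,\infty].
\]

\begin{lemma}\label{lem:pointwise}
For $v_0,v_1\in\mathbb C$ and $h\in\R$,
\begin{multline*}
\big(e^{-\alpha h}|v_1|^p-|v_0|^p\big)\re(v_1\overline{v_0})\\
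=\frac pq\big(|v_1|^q-|v_0|^q\big)-\alpha h|v_1|^q+O\big(|v_1-v_0|^q+|h|^{3/2}e^{2|h|}|v_1|^q\big).
\end{multline*}
\end{lemma}

\begin{proof}
First let $h=0$, and put $r_j=|v_j|$. Recall that $0<p<1$. We have $|r_1^p-r_0^p|\le|v_1-v_0|^p$ and $|\re(v_1\overline{v_0})-r_0r_1|\le|v_1-v_0|^2$. It remains to consider
\[
(r_1^p-r_0^p)r_0r_1-\frac pq(r_1^q-r_0^q).
\]
This function is homogeneous of degree $q$. On the segment $r_1=1+y$, $r_0=1-y$, it is bounded, odd in $y$, and smooth near $y=0$ with vanishing derivative there. Hence it is $O(|y|^3)$ on this segment. Since $q<3$, it is $O(|r_1-r_0|^q)$ everywhere.

For general $h$, the additional term is
\[
(e^{-\alpha h}-1)\big(|v_1|^q+O(|v_1|^{q-1}|v_1-v_0|)\big).
\]
We conclude by Young's inequality, since $3/2<q/(q-1)<2$.
\end{proof}

\begin{proposition}[Phase-space virial inequality]\label{prop:virial}
Let $w$ be a solution on $I$, and let $\psi\ge0$ be Lipschitz with compact support in $I$. Then
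\begin{equation}\label{eq:virial}
\int\psi\Big(\frac\alpha2\cD(w)-2\alpha\cE(w)\Big)dt\le\int\psi'\cM(w)\,dt+C\int\psi\big(1+\cF(w)\big)dt .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The regularized identity.}
We have $w\in L^\infty_{\rm loc}(I;X)$ and $\partial_tw\in L^\infty_{\rm loc}(I;X^*)$. Since $A_n$ and $A_n^*$ are bounded on $X$, the function $\cM_n(w(t))$ is locally Lipschitz and may be differentiated using \eqref{eq:w}. By \eqref{eq:kernel},
\[
\cM_n(w)=\int_0^n\iint\beta_\mu(z)\varphi_\mu(h)\im(w_h\overline w)\,dz\,dh\,\frac{d\mu}{1+\mu}.
\]
Therefore
\begin{equation}\label{eq:regularized}
\frac d{dt}\cM_n(w)=\cL_n(w)+\int_0^n\cN_\mu(w)\frac{d\mu}{1+\mu},
\end{equation}
where
\[
\cN_\mu(w):=\iint B_\mu(z)\varphi_\mu(h)\big(e^{-\alpha h}|w_h|^p-|w|^p\big)\re(w_h\overline w)\,dz\,dh .
\]

\emph{Step 2: The nonlinear term.}
Apply Lemma~\ref{lem:pointwise}. After a change of variable, its two main terms contribute
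\[
\int|w(z)|^q\int\varphi_\mu(h)\Big[\frac pq\big(B_\mu(z-h)-B_\mu(z)\big)-\alpha hB_\mu(z-h)\Big]dh\,dz .
\]
By \eqref{eq:B}, the bracket equals $-h(\frac pqB_\mu'+\alpha B_\mu)+O(h^2e^{2|h|}B_\mu)$. Since $\ell_\mu\le1/8$,
\[
\int|\varphi_\mu(h)|\big(|h|^{3/2}+h^2\big)e^{4|h|}\,dh\lesssim\ell_\mu^{1/2}.
\]
This bound handles the Taylor remainder and the second error term of Lemma~\ref{lem:pointwise}. It also handles the first error term for $|h|>1$, where we use $|w_h-w|^q\lesssim|w_h|^q+|w|^q$. Thus
\begin{align*}
\cN_\mu(w)\le{}&-\int\Big(\frac pqB_\mu'+\alpha B_\mu\Big)|w|^q+C\ell_\mu^{1/2}\int B_\mu|w|^q\\
&+C\int_{|h|\le1}|\varphi_\mu(h)|\int B_\mu|w_h-w|^q\,dz\,dh .
\end{align*}
We integrate in $\mu$, using the last bound in \eqref{eq:B} and $\delta<1/2$. This gives
\[
\int_0^n\cN_\mu(w)\frac{d\mu}{1+\mu}\le-\int U_n|w|^q+C\int\gamma|w|^q+C\cF(w),
\]
where
\[
U_n:=\int_0^n\Big(\frac pqB_\mu'+\alpha B_\mu\Big)\frac{d\mu}{1+\mu}.
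\]
By \eqref{eq:B} and \eqref{eq:Bint}, $|U_n|\lesssim e^{-\alpha z}$, and pointwise
\[
U_n\longrightarrow\Big(\frac pq\partial_z+\alpha\Big)(e^{-\alpha z}-\gamma)=\frac{2\alpha}qe^{-\alpha z}+O(\gamma).
\]

\emph{Step 3: Removal of the regularization.}
Multiply \eqref{eq:regularized} by $\psi$, integrate in time, insert the bound from Step~2, and let $n\to\infty$. Lemma~\ref{lem:regularization}, dominated convergence and \eqref{eq:D2} yield
\[
-\int\psi'\cM(w)\,dt\le\int\psi\Big(2\alpha\cE(w)-\alpha\cD(w)+C+C\int\gamma|w|^q+C\cF(w)\Big)dt .
\]
Since $N\ge2$, \eqref{eq:interp} gives $C\int\gamma|w|^q\le\frac\alpha2\cD(w)+C'$. This proves \eqref{eq:virial}.
\end{proof}

\section{The flux estimate}\label{sec:flux}

Set
\[
\Lambda:=\frac{2+\theta}{2(1-\theta)}=1+\frac{3\theta}{2(1-\theta)},\qquad \kappa:=\frac\theta2-\delta\Lambda,\qquad \lambda:=\theta\Lambda .
\]
The lower bound for $s$ in \eqref{eq:range} was chosen so that
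\begin{equation}\label{eq:exponents}
\kappa>\delta\max\{1,\lambda\}.
\end{equation}
To check this, note that $\theta=(1-\delta)/N$ and $\delta\le1/(4N+8)$. Hence
\[
\frac\theta{2\delta}\ge2+\frac7{2N},\qquad \Lambda<1+\frac3{2N-2}.
\]
If $N=2$, then $\Lambda+\max\{1,\lambda\}<\frac52+\frac54=2+\frac74$. If $N\ge3$, then $\lambda<1$ and $\Lambda+1<2+\frac7{2N}$. In both cases \eqref{eq:exponents} follows.

\begin{proposition}[Space-time bound for increments]\label{prop:increments}
Let $w$ be a solution, let $J$ be a compact interval in its lifespan, and put $b(t):=\|\chi w(t)\|_{H^s}^2$. Suppose that $\int_Jb\,dt\le S$ for some $S\ge1$. Then, for $|h|\le1$,
\begin{equation}\label{eq:increments}
\int_J\int_{-1}^1|w_h-w|^q\,dz\,dt\lesssim|h|^{1+\kappa}S^\lambda\big(1+|J|^{-1}\big)\int_Jb\,dt .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to constant coefficients.}
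Choose $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. Define $v(t,r):=(\zeta w)(t,\log r)$ for $r>0$, extended by zero to $r\le0$. Put $f=\chi w$, so that $w=\frac12(e^{z/2}+e^{-z/2})f$. By \eqref{eq:H} and \eqref{eq:stirling},
\[
\zeta Hw=\frac12\sum_\pm\zeta e^{-\alpha z\pm z/2}\,\omega\Big(D+is\mp\frac i2\Big)f
=\zeta e^{-\alpha z}\chi^{-1}\langle D\rangle^\alpha f+O_{H^s}(\|f\|_{H^s}).
\]
This holds for $w\in C_c^\infty$, and by density for $w\in X$. Under the change of variable $r=e^z$, the symbol $e^{-\alpha z}|\xi|^\alpha$ becomes that of $|D_r|^\alpha$. The remainders, including the commutator with $\zeta\chi^{-1}$, have order $\alpha-1<0$. Also, $|D_r|^\alpha-\langle D_r\rangle^\alpha$ is bounded on $H^s$. Hence
\[
i\partial_tv=|D_r|^\alpha v+G_0+G_1,\qquad \|G_0\|_{H^s}\lesssim b^{1/2},\qquad G_1:=-r^{-\alpha}(\zeta|w|^pw)(\log r).
\]

We have $H^s(\R)\subset L^{2/\delta}(\R)$. Let $1/\varrho=1/2+\theta\delta$. The inequality
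\[
\big||v_1|^pv_1-|v_0|^pv_0\big|\lesssim(|v_1|^p+|v_0|^p)|v_1-v_0|
\]
and H\"older's inequality give
\[
\|G_1\|_{L^\varrho}+\sup_{y\ne0}|y|^{-s}\|G_1(\cdot+y)-G_1\|_{L^\varrho}\lesssim b^{1/2+\theta}.
\]
By Bernstein's inequality, $G=G_0+G_1$ therefore satisfies
\begin{equation}\label{eq:forcing}
\|P_kG\|_{L^2}\lesssim k^{-s}\big(b^{1/2}+k^{\theta\delta}b^{1/2+\theta}\big).
\end{equation}

\emph{Step 2: Short time intervals.}
Fix $k$ and put $T_k:=(k^\delta S)^{-\theta/(1-\theta)}\le1$. Divide $J$ into intervals $J'$ of equal length $T$, with
\[
\tfrac12\min\{T_k,|J|\}\le T\le T_k .
\]
Write $b_{J'}:=\int_{J'}b\le S$. By \eqref{eq:forcing}, H\"older's inequality in time and $\theta<1/2$,
\begin{align*}
Z&:=\inf_{J'}\|P_kv\|_{L^2}+\|P_kG\|_{L^1(J';L^2)}\\
&\lesssim k^{-s}\Big(\frac{b_{J'}}T\Big)^{1/2}\big(1+T+k^{\theta\delta}S^\theta T^{1-\theta}\big)
\lesssim k^{-s}\Big(\frac{b_{J'}}T\Big)^{1/2}.
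\end{align*}
Duhamel's formula and \eqref{eq:strichartz} give
\[
\|P_kv\|_{L^\infty(J';L^2)}\le Z,\qquad\|P_kv\|_{L^4(J';L^\infty)}\lesssim k^{\frac{2-\alpha}4}Z .
\]
Since $\|\cdot\|_{L^q}^q\le\|\cdot\|_{L^2}^2\|\cdot\|_{L^\infty}^{2\theta}$, it follows that
\[
\int_{J'}\|P_kv\|_{L^q}^q\,dt\lesssim T^{1-\frac\theta2}k^{\theta(1-\frac\alpha2)}Z^{2+2\theta}
\lesssim k^{-\alpha+\theta(1-\frac{3\alpha}2)}\,T^{-\frac{3\theta}2}S^\theta\,b_{J'} .
\]
Here $T^{-3\theta/2}\lesssim(k^\delta S)^{\frac{3\theta^2}{2(1-\theta)}}(1+|J|^{-1})$, and
\[
-\alpha+\theta\Big(1-\frac{3\alpha}2\Big)+\frac{3\theta^2\delta}{2(1-\theta)}=-1-\kappa,\qquad
\theta+\frac{3\theta^2}{2(1-\theta)}=\lambda .
\]
Summing over $J'$, we obtain
\begin{equation}\label{eq:dyadic}
\|P_kv\|_{L^q(J\times\R)}^q\lesssim k^{-1-\kappa}S^\lambda(1+|J|^{-1})\int_Jb\,dt .
\end{equation}

\emph{Step 3: Summation over frequencies.}
For $|z|,|h|\le1$ and $r=e^z$, we have $w(z+h)-w(z)=v(e^hr)-v(r)$. By Bernstein's inequality,
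\[
\|w_h-w\|_{L^q(J\times[-1,1])}\lesssim\sum_k\min\{1,|h|k\}\,\|P_kv\|_{L^q(J\times\R)} .
\]
Since $0<(1+\kappa)/q<1$, \eqref{eq:dyadic} implies \eqref{eq:increments}.
\end{proof}

\section{Proof of finite-time blow-up}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to bound the length of every relatively compact open subinterval of $I$. We may therefore assume that $I$ is bounded, that $w\in L^\infty(I;X)$, and that $\cE(w(t))\le-E_*$ almost everywhere.

Let $L\ge2$ be an integer with $L^2\ge4C_1m$, and put
\[
S:=L^2\tau=L^2\Xi^\delta .
\]
We shall choose first $L$ and then $\Xi$, depending only on $N,s,m$. Implicit constants are independent of both. For $t_0\in I$ and $x\in\R$ define
\[
\rho(t_0,x):=\frac{\tau e^{\alpha x}}{\dist(t_0,\partial I)}.
\]
When $\rho(t_0,x)<1$, set
\[
\Phi(t_0,x):=\int_{|t-t_0|\le\tau e^{\alpha x}}\big(E_*+e^{-\alpha x}\cD(w_x(t))\big)dt .
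\]
We claim that
\begin{equation}\label{eq:claim}
\rho(t_0,x)\le\frac1{4L}\quad\Longrightarrow\quad\Phi(t_0,x)\le S .
\end{equation}
The theorem follows from this claim. Indeed, let $t_0$ be the midpoint of $I$ and choose $x$ with $\tau e^{\alpha x}=|I|/(8L)$. Then \eqref{eq:claim} gives $E_*|I|\le4LS$.

\medskip
\noindent\emph{Step 1: Selection of a scale.}
Call $(t_0,x)$ \emph{bad} if $\rho(t_0,x)\le1/(4L)$ and $\Phi(t_0,x)>S$. Suppose that a bad pair exists. By \eqref{eq:D3},
\[
\Phi(t_0,x)\le2\tau e^{\alpha x}\Big(E_*+C_1\sup_IK(w)\Big)+2C_1m\tau,
\]
and the last term is at most $S/2$. Thus $x$ is bounded below on the set of bad pairs, and the infimum $\rho_*$ of $\rho$ over this set is positive. Choose a bad pair with $\rho<\frac32\rho_*$.

The transformation \eqref{eq:scaling} preserves $\rho$ and $\Phi$ if $E_*$ is replaced by $e^{\alpha x}E_*$. We may therefore assume that the chosen pair is $(0,0)$. Put $I_L:=[-L\tau,L\tau]$. For $t_1\in I_L$ we have $\dist(t_1,\partial I)\ge\frac34\dist(0,\partial I)$. If also $x\le x_0$, then $\rho(t_1,x)\le\frac23\rho(0,0)<\rho_*$. Consequently,
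\begin{equation}\label{eq:minimal}
\Phi(0,0)>S,\qquad\text{while}\qquad \Phi(t_1,x)\le S\quad\text{for all }t_1\in I_L,\ x\le x_0 .
\end{equation}
Cover $I_L$ by $2L$ intervals of length $\tau$. The last inequality in \eqref{eq:D1}, together with \eqref{eq:minimal} for $x=x_0$, gives
\begin{equation}\label{eq:top}
\int_{I_L}\cD(w)\,dt\le2LS .
\end{equation}

\medskip
\noindent\emph{Step 2: The flux.}
We show that for all $x\in\R$ and $|h|\le1$,
\begin{equation}\label{eq:allscales}
\gamma(x)\int_{I_L}\int_{x-1}^{x+1}|w_h-w|^q\,dz\,dt\lesssim|h|^{1+\kappa}(LS)^\lambda\int_{I_L}b_x(w)\,dt .
\end{equation}
We apply Proposition~\ref{prop:increments} to the solution $w_x(e^{\alpha x}t)$. Both time integrals in \eqref{eq:increments} acquire the same factor under this rescaling.

Suppose that $x\le x_0$. Divide $I_L$ into intervals $J$ with lengths between $\tau e^{\alpha x}$ and $2\tau e^{\alpha x}$. Their rescaled lengths are at least $1$. By \eqref{eq:loc} applied to $w_x$, we have $b_x(w)\lesssim\cD(w_x)$. Hence \eqref{eq:minimal} gives $e^{-\alpha x}\int_Jb_x(w)\,dt\lesssim S$. Applying \eqref{eq:increments} on each $J$ and summing proves \eqref{eq:allscales}.

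Suppose that $x>x_0$. Then $e^{-\alpha x}\le3\gamma(x)$, so \eqref{eq:loc} and \eqref{eq:top} give $e^{-\alpha x}\int_{I_L}b_x(w)\,dt\lesssim LS$. The rescaled length of $I_L$ is at least $e^{-\alpha x}$. The factor $1+|J|^{-1}$ in \eqref{eq:increments} is therefore at most $1/\gamma(x)$, and \eqref{eq:allscales} follows again.

Now multiply \eqref{eq:allscales} by $\gamma(x)$ and integrate in $x$. By \eqref{eq:loc} and \eqref{eq:top},
\[
\int_{I_L}\int_\R\gamma^2|w_h-w|^q\,dz\,dt\lesssim|h|^{1+\kappa}(LS)^{1+\lambda}.
\]
Since $\kappa>\delta$, \eqref{eq:moment} yields
\begin{equation}\label{eq:fluxsmall}
\int_{I_L}\cF(w)\,dt\lesssim\Xi^{-\kappa}(LS)^{1+\lambda}=S\,L^{1+3\lambda}\,\Xi^{\delta\lambda-\kappa}.
\end{equation}

\medskip
\noindent\emph{Step 3: The virial inequality.}
Apply Proposition~\ref{prop:virial} with $\psi(t):=(1-|t|/(L\tau))_+^2$. By \eqref{eq:D1},
\[
|\psi'\cM(w)|\le\frac2L\psi^{1/2}\cD(w)\le\frac\alpha4\psi\,\cD(w)+\frac4{\alpha L^2}\cD(w)\qquad\text{on }I_L .
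\]
The first term is absorbed by the left-hand side of \eqref{eq:virial}. Moreover, $-\cE(w)\ge E_*$, and $\psi\ge1/4$ on $[-\tau,\tau]$. Using \eqref{eq:top}, \eqref{eq:fluxsmall} and $|I_L|=2S/L$, we obtain
\begin{align*}
\Phi(0,0)&\lesssim\frac1{L^2}\int_{I_L}\cD(w)\,dt+|I_L|+\int_{I_L}\cF(w)\,dt\\
&\lesssim S\Big(\frac1L+L^{1+3\lambda}\,\Xi^{\delta\lambda-\kappa}\Big).
\end{align*}
By \eqref{eq:exponents}, $\delta\lambda-\kappa<0$. Choosing $L$ and then $\Xi$ sufficiently large, we get $\Phi(0,0)\le S$. This contradicts \eqref{eq:minimal} and proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Apply Theorem~\ref{thm:main} with $E_*=|E(u_0)|$. The divergence of the norm follows from Proposition~\ref{prop:local}.
\end{proof}

\section{Strong instability of ground-state standing waves}\label{sec:instability}

\begin{proof}[Proof of Corollary~\ref{cor:instability}]
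The ground state exists for every $0<s<1$; see \cite{FLS}. The Nehari and Pohozaev identities give $E(Q)=0$. As in \cite{ND}, for $y>1$ we have
\[
E(yQ)=\frac12(y^2-y^q)\|(-\Delta)^{s/2}Q\|_{L^2}^2<0 .
\]
Corollary~\ref{cor:blowup} applies to $yQ$, which tends to $Q$ in $H^s$ as $y\downarrow1$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:local}}\label{app:local}

We begin with an a priori bound. Let $u$ be a weak solution with $M(u)\le m$, $E(u(t))\le E_0$ and $\|u(t_0)\|_{L^q}\le R$. As long as $\|u(t)\|_{L^q}\le R+1$, the energy bound and the equation control $\|u\|_{H^s}+\|\partial_tu\|_{H^{-s}}$. Since $q<2N/(N-2s)$, interpolation then gives
\[
\|u(t)-u(t')\|_{L^q}\le C(R,m,E_0)|t-t'|^\vartheta
\]
for some $\vartheta>0$. By continuity in $L^q$, there is $T=T(R,m,E_0)>0$ such that $\|u(t)\|_{H^s}\le C(R,m,E_0)$ at all times of the lifespan with $|t-t_0|\le T$.

Let $\Pi_n$ be the Fourier projection onto the ball of radius $n$. The problem
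\[
i\partial_tu_n=(-\Delta)^su_n-\Pi_n(|u_n|^pu_n),\qquad u_n(0)=\Pi_nu_0,
\]
is a locally Lipschitz differential equation on $\Pi_nL^2_{\rm rad}$. It conserves mass and energy, so its solution is global. The preceding bounds apply to $u_n$ on an interval $[-T,T]$ independent of $n$.

For $N\ge2$ and $2<q<2N/(N-2s)$, the embedding $H^s_{\rm rad}(\R^N)\subset L^q(\R^N)$ is compact \cite{Lions}. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([-T,T];L^q)$, and weakly in $H^s$ at each time. The limit is a weak solution. It is admissible by lower semicontinuity of the kinetic energy and because $E(\Pi_nu_0)\to E(u_0)$. Zorn's lemma provides a maximal admissible extension.

Finally, let $u$ be maximal, with $T_+<\infty$ and $\liminf_{t\uparrow T_+}\|u(t)\|_{H^s}<\infty$. By the a priori bound, $u$ is bounded in $H^s$ near $T_+$. It therefore converges at $T_+$, weakly in $H^s$ and strongly in $L^q$, to a function of energy at most $E(u_0)$. Restarting from this function gives an admissible extension, which is a contradiction. The same argument applies at $-T_-$. \hfill$\square$

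\end{document}
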